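\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
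\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fid}{Fid}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Classical Rounding and Entangled Value Upper Bounds\\ for Random XOR Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An overconstrained random system of parity equations is far from satisfiable. We ask whether this remains true when the variables of an equation are sent to $k$ players who share entanglement. Bene Watts, Harrow, Kanwar, and Natarajan showed that such players cannot win with certainty, but their argument leaves open whether they can win with probability $1-o(1)$. We show that they cannot: for every $k\ge3$, a random $k$-player XOR game with $n$ questions and at least $C_kn$ clauses has commuting-operator value at most $1-c_k$, with $c_k>0$ independent of $n$. Second, we show that for every $\eps>0$ there is $\delta>0$ such that, for all large $k$, the value is at most $\frac12+\eps$ once there are $n^{(1-\delta)k/2}$ clauses. This is polynomially below the density $n^{k/2}$ needed by spectral arguments.

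The first result comes from a deterministic rounding theorem: if the questions of an XOR game are quasirandom, then a near-perfect entangled strategy yields a near-perfect classical one. Both results use a dimension-free joint measurement for operators that three parties can each reproduce, which we build from a Kesten--Stigum recursion.
\end{abstract}

\tableofcontents

\section{Introduction}

XOR games are the nonlocal form of systems of linear equations over $\mathbb F_2$, and they are equivalent to correlation Bell inequalities. With two players, Tsirelson's theorem \cite{Tsi87} expresses the entangled value as a semidefinite program, and Grothendieck's inequality bounds the entangled bias by a constant times the classical bias. With three or more players the ratio of the two biases is unbounded \cite{PWP08,BV13}, and upper bounds on the entangled value are much harder to obtain.

\begin{definition}[XOR games]
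A $k$-player XOR game $\cG$ with $n$ questions is a distribution $\mu$ over \emph{clauses} $(x,b)\in[n]^k\times\{\pm1\}$. A \emph{strategy} consists of a unit vector $\psi$ in a Hilbert space and self-adjoint unitaries $A_j(a)$, for $j\in[k]$ and $a\in[n]$, such that operators of different players commute. Its \emph{bias} is
\[
\beta=\E_{(x,b)\sim\mu}\, b\,\ip{\psi}{A_1(x_1)\cdots A_k(x_k)\psi}.
\]
The \emph{entangled value} $\omega^*(\cG)$ is the supremum of $\frac12(1+\beta)$ over strategies. The \emph{classical value} $\omega(\cG)$ is the same supremum with every $A_j(a)\in\{\pm1\}$.
\end{definition}

This is the commuting-operator value, so our upper bounds also hold for tensor-product strategies of any dimension.

\begin{definition}[Random XOR games \cite{BHKN19}]
The random game $\cG_k(n,m)$ is the uniform distribution over a list of $m$ clauses drawn independently and uniformly from $[n]^k\times\{\pm1\}$.
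\end{definition}

A union bound over the $2^{kn}$ classical strategies shows that $\omega(\cG_k(n,m))$ is close to $\frac12$ when $m/n$ is a large constant. No such union bound exists for entangled strategies, whose dimension is unrestricted. Bene Watts, Harrow, Kanwar, and Natarajan \cite{BHKN19} proved that $\omega^*<1$ in this regime by finding a product of clause operators that equals $-1$. Their argument gives a gap that vanishes with $n$, since the product is long and every factor contributes an error. They list this mismatch as an open problem: for overconstrained games with random signs, the classical value is near $\frac12$, while the entangled value is only known to be less than $1$.

\subsection{Main results}

\subsubsection*{A constant gap at linear density}

Our first result rules out near-perfect entangled play for every number of players.

\begin{theorem}[Constant gap for random XOR games]\label{thm:random}
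For every $k\ge3$ there are $C_k=k^{O(\log k)}$ and $c_k=k^{-O(\log k)}$ such that, if $m\ge C_kn$, then with probability $1-e^{-\Omega(n)}$,
\[
\omega^*(\cG_k(n,m))\le1-c_k .
\]
\end{theorem}

The standard tool for bounding $\omega^*$ is the NPA, or non-commutative Sum-of-Squares, hierarchy \cite{NPA08}. For $k=3$ and $m=Cn$, it needs $\Omega(n\log n/\log\log n)$ levels just to certify $\omega^*<1$ \cite{BHKN19}. Theorem~\ref{thm:random} therefore shows that a typical three-player XOR game has a constant integrality gap after a superlinear number of levels.

\subsubsection*{Rounding games with quasirandom questions}

The proof uses only one property of the question distribution.

\begin{definition}[Quasirandomness]\label{def:quasi}
A distribution on a finite product $\Omega_1\times\dots\times\Omega_r$ is \emph{$\eta$-quasirandom} if, for all complex functions $f_i$ on $\Omega_i$ with $\abs{f_i}\le1$,
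\[
\Bigl|\E_x\prod_{i=1}^r f_i(x_i)-\prod_{i=1}^r\E_{a\in\Omega_i}f_i(a)\Bigr|\le\eta ,
\]
where $x$ is drawn from the distribution and each $a$ is uniform.
\end{definition}

Such distributions can be very sparse. For instance, the $k$-vertex walks on a regular graph whose nontrivial normalized eigenvalues are at most $\lambda$ in absolute value are $k\lambda$-quasirandom.

\begin{theorem}[Classical rounding]\label{thm:rounding}
Let $\cG$ be an XOR game with $k\ge3$ players whose question distribution on $[n]^k$ is $\eta$-quasirandom. Then, whatever the signs of the clauses are,
\[
1-\omega(\cG)\le k^{O(\log k)}\cdot\bigl(1-\omega^*(\cG)+\eta\bigr).
\]
\end{theorem}

The loss is linear in the error and does not depend on $n$ or on the dimension. Some hypothesis on the questions is needed, since the GHZ game has $\omega^*=1$ and $\omega=\frac34$.

\subsubsection*{Value close to $\frac12$ below the spectral threshold}

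For even $k$, one can merge the players into two halves and apply Grothendieck's inequality. This gives $\omega^*\le\frac12+\eps$ when $m$ is a large multiple of $n^{k/2}$. For games with many players, we reach the same conclusion with polynomially fewer clauses.

\begin{theorem}[Small bias below the spectral threshold]\label{thm:strong}
There is an absolute constant $C$ with the following property. Fix $3\le t<k$, and let $g=\lfloor k/(t+1)\rfloor$. If $m\ge Ct\log t\cdot n^{\lceil(k-g)/2\rceil}$, then with probability $1-o(1)$ as $n\to\infty$,
\[
\omega^*(\cG_k(n,m))\le\tfrac12+Ct^{-1/8}.
\]
\end{theorem}

Taking $t=\Theta(\eps^{-8})$ gives value at most $\frac12+\eps$ with $n^{(1-\delta)k/2}$ clauses, where $\delta=\Omega(\eps^8)$, for all $k\ge k_0(\eps)$.

These results do not determine the value in every regime. In particular, we do not prove that $\omega^*$ tends to $\frac12$ as the constant $m/n$ grows. That question remains open even for $k=3$.

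\subsection{Proof overview}

Call an operator $B$ of one party a \emph{mirror} of an operator $A$ of another party if $B\psi\approx A\psi$ and $B^*\psi\approx A^*\psi$.

\subsubsection*{Measuring mirrored operators}

Suppose that each operator in a large family has mirrors on two other parties. We want a single measurement that estimates all of them. Measuring them one at a time loses a factor that grows with the size of the family, so we instead improve an arbitrary estimator. We transfer the estimator to both other parties, run both copies, average the outputs, and transfer the result back. Averaging halves the estimation noise, while the transfers shrink the signal by some factor $\tau$. The signal-to-noise ratio improves when $2\tau^2>1$, which is the Kesten--Stigum condition for a binary tree \cite{KS66}. Iterating removes all dependence on the initial estimator.

\subsubsection*{Finding mirrors by induction on the players}

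A clause relates one player to all the others jointly, so it does not supply mirrors on disjoint parties. We split the players into three groups and discard one of them. Let $\rho$ be the reduced state of the remaining players. The maps $\zeta\mapsto A_j(a)\zeta A_j(a)^*$, acting on the vector $\rho^{1/2}$, form a near-perfect strategy for a game with \emph{fewer players} in which every sign is $+1$.

We prove by induction that such a strategy hardly depends on the questions. Hence $A_j(a')^*A_j(a)$ nearly preserves $\rho$, and Uhlmann's theorem gives it a mirror on the discarded group. Doing this for all three groups lets us measure every operator at once, which gives a scalar solution. When all signs are $+1$, quasirandomness forces this solution to be nearly constant, and the induction continues.

\subsubsection*{Averaging many weak mirrors}

When the bias is small, the same fidelity argument gives only weak mirrors. At the density of Theorem~\ref{thm:strong}, however, it gives one on each of $t$ groups. Their averages over three random thirds of the groups are close to each other, so they are good mirrors and can be jointly measured. We use the measurement to make a block of $g$ players classical. Grothendieck's inequality and a union bound then handle the other $k-g$ players.

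\subsection{Related work}

\parhead{Multiplayer XOR games.} The closest work is \cite{BHKN19}, discussed above. Bene Watts and Helton \cite{BH20} showed that every three-player XOR game with a perfect strategy has one given by scalar phases on a GHZ state, and Bene Watts, Helton, and Zhao \cite{BHZ22} studied the threshold for perfect play numerically. These results concern value exactly $1$. Bannink, Bri\"et, Buhrman, Labib, and Lee \cite{BBB19} compare entangled and classical bias for structured question distributions, including independent questions, through Gowers-type norms. Cauchy--Schwarz and gluing arguments that eliminate a player also appear in recent work on repetition of XOR games \cite{BM26,Exp26}. Constant entangled soundness is known for specially designed three-player XOR games built from low-degree tests \cite{Vid16,LDT26}, but those tests are not present in a random instance.

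\parhead{Monogamy and broadcasting.} The exact analogue of our measurement lemma is the no-broadcasting theorem \cite{BCF96}. Kempe, Kobayashi, Matsumoto, Toner, and Vidick \cite{KKM11} introduced the use of a third prover to round entangled strategies to classical ones, with a loss polynomial in the number of questions. The recursion that avoids this loss is modeled on reconstruction on trees \cite{KS66}. Quantum versions of tree reconstruction were studied by Yadavalli and Marvian \cite{YM23} and by Fert\'e and Cao \cite{FC23}.

\parhead{Operator-algebraic tools.} Our transfer maps are those of Accardi--Cecchini and Petz \cite{AC82,Pet86}. The vector $\rho^{1/2}$ and the inner product it defines have been used for two-player games in \cite{DSV15,MdlS23,Cul26}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the background we need. Section~\ref{sec:measure} proves the joint measurement lemma. Section~\ref{sec:round} proves Theorems~\ref{thm:rounding} and~\ref{thm:random}, and Section~\ref{sec:strong} proves Theorem~\ref{thm:strong}.

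\section{Preliminaries}\label{sec:prelim}

We write $\D$ for the closed unit disc, $\T$ for the unit circle, and $\norm{\cdot}_\infty$ for the operator norm. Inner products are linear in the second argument. An expectation with no stated distribution is uniform, and $O(\cdot)$ hides absolute constants. A POVM is a finite family of positive operators that sum to $1$.

\subsection{Quasirandom distributions}

Taking some of the $f_i$ to be $1$ shows that marginals of an $\eta$-quasirandom distribution are $\eta$-quasirandom. In particular, replacing one coordinate by a uniform one changes the mean of a function of that coordinate by at most $\eta$ times its supremum norm.

\begin{lemma}\label{lem:sample}
Let $0<\eta\le1$ and $m\ge64\eta^{-2}\ln(12r/\eta)\sum_{i=1}^r\abs{\Omega_i}$. The empirical distribution of $m$ uniform samples from $\Omega_1\times\dots\times\Omega_r$ is $\eta$-quasirandom with probability at least $1-4e^{-m\eta^2/32}$.
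\end{lemma}

\begin{proof}
The disc has an $\frac{\eta}{4r}$-net of size at most $(12r/\eta)^2$. Rounding every $f_i$ to this net changes the difference in Definition~\ref{def:quasi} by at most $\eta/2$. For fixed functions, Hoeffding's inequality applied to real and imaginary parts shows that the difference exceeds $\eta/2$ with probability at most $4e^{-m\eta^2/16}$. There are at most $e^{m\eta^2/32}$ rounded tuples of functions.
\end{proof}

\begin{fact}[Grothendieck's inequality, see \cite{Pis12}]\label{fact:groth}
For a complex matrix $T$ and Hilbert space vectors $u_p,w_q$ of norm at most $1$,
\[
\Bigl|\sum_{p,q}T_{pq}\ip{u_p}{w_q}\Bigr|\le2\max_{f_p,f'_q\in\D}\Bigl|\sum_{p,q}T_{pq}f_pf'_q\Bigr| .
\]
\end{fact}

\subsection{Von Neumann algebras and fidelity}

For a von Neumann algebra $\cM$ on a Hilbert space $\cH$, let $\cM'$ be its commutant and $\cM_{\mathrm{sa}}$ its self-adjoint part. We use Haagerup's spaces $L^1(\cM)$ and $L^2(\cM)$ with their trace $\tr$ \cite{Ter81}. A vector $\psi\in\cH$ has a \emph{density} $\rho\in L^1(\cM)_+$ defined by $\tr(\rho a)=\ip{\psi}{a\psi}$ for $a\in\cM$. The element $\rho^{1/2}$ lies in the Hilbert space $L^2(\cM)$, on which $\cM$ acts by left and right multiplication. For a unitary $u\in\cM$, the density of $u\psi$ is $u\rho u^*$, with square root $u\rho^{1/2}u^*$. Unitaries in $\cM'$ do not change the density. In finite dimensions, these objects are reduced density matrices and Hilbert--Schmidt operators.

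We use two standard facts.

\begin{fact}[Domination, see \cite{Hia21}]\label{fact:dom}
Let $\rho\in L^1(\cM)_+$ have support projection $e$. The map $y\mapsto\rho^{1/2}y\rho^{1/2}$ is injective on $e\cM e$. Every $\sigma$ with $0\le\sigma\le\rho$ is the image of some $y$ with $0\le y\le e$.
\end{fact}

For vectors $\varphi,\psi$ with densities $\sigma,\rho$ on $\cM$, define
\[
\Fid_{\cM}(\varphi,\psi)=\sup_{u\in\cM'\text{ unitary}}\re\ip{\varphi}{u\psi},\qquad
\Aff_{\cM}(\varphi,\psi)=\tr(\sigma^{1/2}\rho^{1/2}).
\]
By the Russo--Dye theorem, the supremum is unchanged if $u$ ranges over all contractions in $\cM'$.

\begin{fact}[Uhlmann's theorem and affinity \cite{Uhl76,Alb83,Rag82}]\label{fact:fid}
If $\norm{\varphi},\norm{\psi}\le1$, then
\[
\Fid_{\cM}(\varphi,\psi)^2\le\Aff_{\cM}(\varphi,\psi)\le\Fid_{\cM}(\varphi,\psi).
\]
\end{fact}

The references treat unit vectors, and the stated form follows by scaling. To apply it, we need each party to own everything that commutes with the other parties.

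\begin{observation}\label{obs:enlarge}
Pairwise commuting von Neumann algebras $\cN_1,\dots,\cN_r$ can be enlarged so that each is the commutant of the union of the others.
\end{observation}

\begin{proof}
For $i=1,\dots,r$ in turn, replace $\cN_i$ by the commutant of the other current algebras. Later steps enlarge those algebras only inside $\cN_i'$, so their joint commutant stays equal to $\cN_i$.
\end{proof}

\subsection{Transfer maps}

Fix a unit vector $\psi$ with density $\rho$ on $\cM$. On $\cM_{\mathrm{sa}}$, define the real, symmetric, positive semidefinite form
\[
\ip{a}{a'}_{\cM}=\tr(\rho^{1/2}a\rho^{1/2}a').
\]
Cauchy--Schwarz in $L^2(\cM)$ gives $\norm{a}_{\cM}\le\norm{a\psi}\le\norm{a}_\infty$.

\begin{lemma}\label{lem:transfer}
If $\cM$ and $\cN$ commute, there is a positive unital linear map $R=R_{\cM\leftarrow\cN}:\cN_{\mathrm{sa}}\to\cM_{\mathrm{sa}}$ such that
\[
\ip{a}{Rb}_{\cM}=\ip{\psi}{ab\psi}\qquad(a\in\cM_{\mathrm{sa}},\ b\in\cN_{\mathrm{sa}}).
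\]
It satisfies $\ip{\psi}{(Rb)\psi}=\ip{\psi}{b\psi}$ and $\norm{Rb}_{\cM}\le\norm{b}_{\cN}$. Consequently, $\abs{\ip{\psi}{ab\psi}}\le\norm{a}_{\cM}\norm{b}_{\cN}$.
\end{lemma}

\begin{proof}
For $0\le b\le1$, the functional $a\mapsto\ip{\psi}{ab\psi}$ has density between $0$ and $\rho$. By Fact~\ref{fact:dom}, this density is $\rho^{1/2}y_b\rho^{1/2}$ for a unique $y_b\in e\cM e$. Uniqueness lets us extend $b\mapsto y_b$ to a positive linear map with $y_1=e$. Set $Rb=y_b+\ip{\psi}{b\psi}(1-e)$. The defining identity holds, and taking $a=1$ shows that $R$ preserves expectations.

For the norm bound, let $S=R_{\cN\leftarrow\cM}R$. Then $\ip{b'}{Sb}_{\cN}=\ip{Rb'}{Rb}_{\cM}$, so $S$ is symmetric. It is also positive and unital, and hence contracts $\norm{\cdot}_\infty$. Repeated use of Cauchy--Schwarz gives, for $q$ a power of two,
\[
\norm{Sb}_{\cN}^{q}\le\norm{b}_{\cN}^{q-1}\norm{S^qb}_{\cN}\le\norm{b}_{\cN}^{q-1}\norm{b}_\infty .
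\]
Letting $q\to\infty$ yields $\norm{Sb}_{\cN}\le\norm{b}_{\cN}$. Thus $\norm{Rb}_{\cM}^2=\ip{b}{Sb}_{\cN}\le\norm{b}_{\cN}^2$.
\end{proof}

\section{Jointly Measuring Mirrored Operators}\label{sec:measure}

This section proves the following lemma. We write $\norm{X}_\psi^2=\norm{X\psi}^2+\norm{X^*\psi}^2$.

\begin{lemma}[Joint measurement]\label{lem:measure}
Let $\cA,\cB,\cC$ be pairwise commuting von Neumann algebras and let $\psi$ be a unit vector. For $v$ in a finite set, let $\pi_v>0$ be weights and let $A_v\in\cA$, $B_v\in\cB$, $C_v\in\cC$ be contractions. Put
\[
D=\sum_v\pi_v\bigl(\norm{A_v-B_v}_\psi^2+\norm{A_v-C_v}_\psi^2\bigr).
\]
For every $\gamma>0$, there are a POVM $(E_\lambda)$ in $\cA$ and numbers $z_v^\lambda\in\D$ such that
\[
\sum_v\pi_v\sum_\lambda\norm{(B_v-z_v^\lambda)E_\lambda^{1/2}\psi}^2\le14D+\gamma .
\]
\end{lemma}

We first work with self-adjoint tuples $Y=(Y_v)_{v\in V}$ for a finite set $V$. Maps act coordinatewise, and inner products and squared norms are summed over $v$. Let $\cK$ be the real Hilbert space obtained from $\cA_{\mathrm{sa}}^V$ and $\ip{\cdot}{\cdot}_{\cA}$ by dividing out null vectors and completing. We denote its norm by $\norm{\cdot}$.

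Write $P_{\cB}=R_{\cB\leftarrow\cA}$ and $Q_{\cB}=R_{\cA\leftarrow\cB}$, and similarly for $\cC$. Define
\[
\Phi=\tfrac12(Q_{\cB}P_{\cB}+Q_{\cC}P_{\cC}).
\]
By Lemma~\ref{lem:transfer}, $\ip{Y'}{Q_{\cB}P_{\cB}Y}=\ip{P_{\cB}Y'}{P_{\cB}Y}_{\cB}$. Hence $\Phi$ extends to a self-adjoint operator on $\cK$ with spectrum in $[0,1]$.

\subsection{Step 1: A recursion for the cost of an estimator}

\begin{definition}[Estimators]
An \emph{estimator} is a POVM $(E_\lambda)$ in $\cA$ together with outputs $z^\lambda\in\R^V$. Its \emph{mean} is the tuple $\sum_\lambda z^\lambda E_\lambda$, and its \emph{cost} is $\sum_\lambda\ip{\psi}{E_\lambda\psi}\abs{z^\lambda}^2$. For $Y\in\cK$, define $N(Y)\in[0,\infty]$ by
\[
N(Y)^2=\lim_{r\downarrow0}\ \inf\{\text{cost of an estimator whose mean is within $r$ of $Y$}\}.
\]
\end{definition}

The function $N$ is lower semicontinuous and absolutely homogeneous. It also satisfies the triangle inequality. Indeed, given two estimators with costs $\kappa_1,\kappa_2$, run them with probabilities $p$ and $1-p$ and divide the output by the probability used. The means add, and the cost is $\kappa_1/p+\kappa_2/(1-p)$, whose infimum over $p$ is $(\sqrt{\kappa_1}+\sqrt{\kappa_2})^2$. A tuple with one nonzero coordinate can be estimated by a discretized spectral measurement. It follows that $N$ is finite on $\cA_{\mathrm{sa}}^V$.

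\begin{lemma}\label{lem:recursion}
For every $Y\in\cK$, we have $N(\Phi Y)^2\le\frac12N(Y)^2+\frac12\norm{Y}^2$.
\end{lemma}

\begin{proof}
Take an estimator $(E_\lambda,z^\lambda)$ with mean $X$ and cost $\kappa$. The products $F_{\lambda\lambda'}=(P_{\cB}E_\lambda)(P_{\cC}E_{\lambda'})$ form a POVM in $\cA'$. Define a new estimator with POVM $R_{\cA\leftarrow\cA'}F_{\lambda\lambda'}$ and outputs $\frac12(z^\lambda+z^{\lambda'})$.

Its mean is $\frac12R_{\cA\leftarrow\cA'}(P_{\cB}X+P_{\cC}X)=\Phi X$. Since transfer maps preserve expectations, its cost is
\[
\frac14\sum_{\lambda,\lambda'}\ip{\psi}{F_{\lambda\lambda'}\psi}\abs{z^\lambda+z^{\lambda'}}^2
=\frac\kappa2+\frac12\sum_v\ip{\psi}{(P_{\cB}X_v)(P_{\cC}X_v)\psi}
\le\frac\kappa2+\frac12\norm{X}^2,
\]
where the inequality is from Lemma~\ref{lem:transfer}. Now let $X\to Y$ and $\kappa\to N(Y)^2$.
\end{proof}

\subsection{Step 2: Solving the recursion}

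Let $\Pi$ be the spectral projection of $\Phi$ onto $(\frac45,1]$. To iterate Lemma~\ref{lem:recursion} on the range of $\Pi$, we need some finite bound to start from. In finite dimensions this is automatic. The next lemma supplies it in general.

\begin{lemma}\label{lem:finite}
For every $X\in\cK$, we have $N(\Pi X)\le17\norm{X}$.
\end{lemma}

\begin{proof}
By density and lower semicontinuity, we may assume $X\in\cA_{\mathrm{sa}}^V$, so that $N(X)<\infty$. For an integer $M\ge1$, let
\[
p_M(\tau)=1-(1-\tau^M)^{L_M}=\sum_jc_j\tau^j,\qquad L_M=\bigl\lceil(5/4)^M/M\bigr\rceil .
\]
On $[0,1]$ we have $0\le p_M\le1$, and $p_M$ converges pointwise to the indicator of $(\frac45,1]$. Thus $p_M(\Phi)X\to\Pi X$. With $r=\frac34$, we also have
\[
\sigma_M:=\sum_j\abs{c_j}r^j=(1+r^M)^{L_M}-1\longrightarrow0 .
\]

Let $q_\ell(\tau)=\sum_{j\ge\ell}c_j\tau^{j-\ell}$. For $0\le\tau\le r$, we have $\abs{q_\ell(\tau)}\le\sigma_Mr^{-\ell}$. For $r\le\tau\le1$, the identity $q_\ell(\tau)=\tau^{-\ell}p_M(\tau)-\sum_{j<\ell}c_j\tau^{j-\ell}$ gives $\abs{q_\ell(\tau)}\le(1+\sigma_M)r^{-\ell}$. So $X_\ell=q_\ell(\Phi)X$ has norm at most $(1+\sigma_M)r^{-\ell}\norm{X}$.

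Since $X_\ell=c_\ell X+\Phi X_{\ell+1}$, Lemma~\ref{lem:recursion} gives
\[
N(X_\ell)\le\abs{c_\ell}N(X)+2^{-1/2}\bigl(N(X_{\ell+1})+\norm{X_{\ell+1}}\bigr).
\]
We have $X_\ell=0$ for large $\ell$. Unrolling this inequality and using $2^{-1/2}<r$,
\[
N(p_M(\Phi)X)\le\sigma_MN(X)+(1+\sigma_M)\norm{X}\sum_{\ell\ge1}(\sqrt2\,r)^{-\ell}.
\]
The geometric series is less than $17$. Let $M\to\infty$ and use lower semicontinuity.
\end{proof}

\begin{lemma}\label{lem:sharp}
If $\Pi Y=Y$, then $N(Y)^2\le\norm{Y}^2+13\ip{Y}{(1-\Phi)Y}$.
\end{lemma}

\begin{proof}
The operator $\Phi$ is invertible on the range of $\Pi$. Applying Lemma~\ref{lem:recursion} $L$ times,
\[
N(Y)^2\le2^{-L}N(\Phi^{-L}Y)^2+\sum_{\ell=1}^L2^{-\ell}\norm{\Phi^{-\ell}Y}^2 .
\]
By Lemma~\ref{lem:finite}, the first term is at most $17^2(25/32)^L\norm{Y}^2$, which tends to $0$. The sum is at most $\ip{Y}{(2\Phi^2-1)^{-1}Y}$. Finally, $(2\tau^2-1)^{-1}\le1+13(1-\tau)$ for $\frac45\le\tau\le1$.
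\end{proof}

\subsection{Step 3: Comparing the outputs with the mirrors}

\begin{proof}[Proof of Lemma~\ref{lem:measure}]
Form self-adjoint tuples $A,B,C$ by replacing each operator $X_v$ with the pair $\sqrt{\pi_v}\re X_v$ and $\sqrt{\pi_v}\im X_v$. Since $\norm{(\re X)\psi}^2+\norm{(\im X)\psi}^2=\frac12\norm{X}_\psi^2$, we have
\[
D_0:=\norm{(A-B)\psi}^2+\norm{(A-C)\psi}^2=D/2 .
\]
The cross term in $\norm{(A-B)\psi}^2$ can be written using either $\ip{B}{P_{\cB}A}_{\cB}$ or $\ip{A}{Q_{\cB}B}$. Completing the square in each case gives
\begin{align}
\norm{(A-B)\psi}^2&\ge\norm{A}^2-\norm{P_{\cB}A}_{\cB}^2,\label{eq:one}\\
\norm{(A-B)\psi}^2&\ge\norm{A-Q_{\cB}B}^2+\bigl(\norm{B\psi}^2-\norm{Q_{\cB}B}^2\bigr).\label{eq:two}
\end{align}
The bracket in \eqref{eq:two} is nonnegative by Lemma~\ref{lem:transfer}.

Averaging \eqref{eq:one} with its analogue for $C$ gives $\ip{A}{(1-\Phi)A}\le D_0/2$. Let $Y=\Pi A$. Then $\norm{A-Y}^2\le\frac52D_0$, and Lemma~\ref{lem:sharp} gives $N(Y)^2\le\norm{Y}^2+\frac{13}2D_0$.

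For an estimator with mean $X$ and cost $\kappa$, the total squared error against the self-adjoint tuple $B$ is
\[
\sum_{v,\lambda}\norm{(B_v-z_v^\lambda)E_\lambda^{1/2}\psi}^2=\norm{B\psi}^2-2\ip{X}{Q_{\cB}B}+\kappa .
\]
As $X\to Y$ and $\kappa\to N(Y)^2$, the limit of this error is at most
\[
\norm{Y-Q_{\cB}B}^2+\bigl(\norm{B\psi}^2-\norm{Q_{\cB}B}^2\bigr)+\tfrac{13}2D_0
\le2\norm{Y-A}^2+2D_0+\tfrac{13}2D_0\le14D_0,
\]
by \eqref{eq:two}. So some estimator has error at most $14D_0+\gamma/2$.

Now undo the scaling and recombine real and imaginary parts. This at most doubles the squared error, giving $14D+\gamma$. Finally, for a nonzero vector $\varphi$ and a contraction $B_v$, the quantity $\norm{(B_v-z)\varphi}$ is minimized at $z=\ip{\varphi}{B_v\varphi}/\norm{\varphi}^2\in\D$. We may therefore take all outputs in $\D$.
\end{proof}

\section{Rounding XOR Games with Quasirandom Questions}\label{sec:round}

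In this section we prove Theorems~\ref{thm:rounding} and~\ref{thm:random}. We assume $\eta>0$, since the case $\eta=0$ follows by taking a limit.

\begin{definition}[Unitary assignments]
Let $J$ be a set of players and $\mu$ a distribution on $[n]^J\times\{\pm1\}$. A \emph{unitary assignment} is a unit vector $\psi$ together with unitaries $U_j(a)$ that commute for different $j$. Writing $U(x)=\prod_{j\in J}U_j(x_j)$, its \emph{defect} and the \emph{variance} of player $j$ are
\[
\eps=\E_{(x,b)\sim\mu}\norm{U(x)\psi-b\psi}^2,\qquad
\mathsf v_j=\E_{a,a'\in[n]}\norm{U_j(a)\psi-U_j(a')\psi}^2 .
\]
We call $\mu$ \emph{homogeneous} if $b=1$ always.
\end{definition}

The statement we prove by induction is that homogeneous systems have only trivial near-solutions.

\begin{proposition}[Rigidity]\label{prop:rigid}
There is a nondecreasing sequence $K_s=s^{O(\log s)}$ with the following property. Let $\mu$ be homogeneous on $s\ge2$ players, with $\eta$-quasirandom questions. Then every unitary assignment with defect $\eps$ has $\mathsf v_j\le K_s(\eps+\eta)$ for all $j$.
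\end{proposition}

\subsection{Warmup: Scalars and two players}

\begin{observation}\label{obs:scalar}
Suppose that $x$ is $\eta$-quasirandom and that $z_j:[n]\to\T$ satisfy $\E_x\abs{\prod_jz_j(x_j)-1}^2\le\alpha$. Then for every $j$,
\[
\abs{\E_az_j(a)}\ge1-\alpha/2-\eta,\qquad\E_{a,a'}\abs{z_j(a)-z_j(a')}^2\le2\alpha+4\eta .
\]
\end{observation}

\begin{proof}
We have $\abs{\E z_j}\ge\prod_i\abs{\E z_i}\ge\re\E_x\prod_iz_i(x_i)-\eta\ge1-\alpha/2-\eta$. The second quantity equals $2(1-\abs{\E z_j}^2)$, which is at most $4(1-\abs{\E z_j})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid} for $s=2$]
Put $u_a=U_1(a)\psi$ and $w_a=U_2(a)^*\psi$, so that $\eps=\E_x\norm{u_{x_1}-w_{x_2}}^2$. By Fact~\ref{fact:groth}, replacing $x$ by a uniform pair changes $\E\ip{u_{x_1}}{w_{x_2}}$ by at most $2\eta$. Hence
\[
\tfrac12\mathsf v_1=\E_a\norm{u_a-\E u}^2\le\E_{a,a'}\norm{u_a-w_{a'}}^2\le\eps+4\eta .
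\]
The same argument applies to the second player, so we may take $K_2=8$.
\end{proof}

\subsection{From unitaries to scalars}

The inductive step and the final rounding both follow from the next lemma.

\begin{lemma}\label{lem:round}
Let $s\ge3$, and suppose that Proposition~\ref{prop:rigid} holds with constant $K\ge1$ for each number of players from $2$ to $s-\lfloor s/3\rfloor$. Let $\mu$ be a distribution on $s$ players with $\eta$-quasirandom questions and arbitrary signs. Given a unitary assignment with defect $\eps$, put $\delta=K(\eps+\eta)$. Then there are random functions $z_j:[n]\to\T$ such that
\begin{enumerate}
\item $\E_z\E_{(x,b)\sim\mu}\abs{\prod_jz_j(x_j)-b}^2=O(s^2\delta)$;
\item $\mathsf v_j\le5\E_z\E_{a,a'}\abs{z_j(a)-z_j(a')}^2+O(s\delta)$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split the players into groups $G_1,G_2,G_3$, each of size at least $\lfloor s/3\rfloor$. Let $\cN_i$ be the von Neumann algebra generated by the operators of $G_i$, enlarged as in Observation~\ref{obs:enlarge}.

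\parhead{Discarding a group.} Fix $i\in\{1,2,3\}$. Let $\cM=\cN_i'$, and let $\rho$ be the density of $\psi$ on $\cM$. For $j\notin G_i$, define a unitary on $L^2(\cM)$ by
\[
\widetilde U_j(a)\zeta=U_j(a)\,\zeta\,U_j(a)^* .
\]
These commute for different $j$. With the unit vector $\rho^{1/2}$, they form a unitary assignment for the players outside $G_i$.

The operators of $G_i$ lie in $\cM'$, so $\widetilde U(x)\rho^{1/2}$ is the square root of the density of $U(x)\psi$. Let $F=\Fid_{\cM}(U(x)\psi,\psi)$, and note that $F\ge\re\ip{U(x)\psi}{b\psi}$. Fact~\ref{fact:fid} gives
\[
\norm{\widetilde U(x)\rho^{1/2}-\rho^{1/2}}^2\le2(1-F^2)\le4(1-F)\le2\norm{U(x)\psi-b\psi}^2 .
\]
So the new assignment has defect at most $2\eps$ for the homogeneous system on the players outside $G_i$. By hypothesis, its variances are at most $2\delta$. Using Fact~\ref{fact:fid} again, for every $j\notin G_i$,
\begin{equation}\label{eq:fid}
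\E_{a,a'}\Bigl[2-2\Fid_{\cM}\bigl(U_j(a')^*U_j(a)\psi,\psi\bigr)\Bigr]
\le\E_{a,a'}\norm{\widetilde U_j(a)\rho^{1/2}-\widetilde U_j(a')\rho^{1/2}}^2\le2\delta .
\end{equation}

\parhead{Choosing mirrors.} Sample a reference clause $(o,b_o)\sim\mu$, and put $W_{j,a}=U_j(o_j)^*U_j(a)$. For $j\in G_i$, let $W^{(i)}_{j,a}=W_{j,a}$. For $j\notin G_i$, choose a unitary $W^{(i)}_{j,a}\in\cN_i$ with
\[
\norm{(W^{(i)}_{j,a}-W_{j,a})\psi}^2\le2-2\Fid_{\cN_i'}(W_{j,a}\psi,\psi)+\eta .
\]
Let $d_{j,a}=\max_i\norm{(W^{(i)}_{j,a}-W_{j,a})\psi}$. Replacing the uniform $a'$ in \eqref{eq:fid} by $o_j$ costs $O(\eta)$, so
\[
\E_o\E_ad_{j,a}^2=O(\delta)\qquad\text{for every }j.
\]

\parhead{Measuring.} Commuting unitaries $V,V'$ satisfy $\norm{(V^*-V'^*)\psi}=\norm{(V-V')\psi}$. For each reference clause, apply Lemma~\ref{lem:measure} to the triples $(W^{(1)}_{j,a},W^{(2)}_{j,a},W^{(3)}_{j,a})$, with weights $1/n$ and $\gamma=\eta$. Here $D\le16\sum_j\E_ad_{j,a}^2$. We obtain a POVM $(E_\lambda)$ in $\cN_1$ and outputs $z_j^\lambda(a)$.

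Write $B_{j,a}=W^{(2)}_{j,a}$. Since $B_{j,a}$ is unitary, $\norm{(B_{j,a}-z)\varphi}\ge(1-\abs z)\norm\varphi$ for all $\varphi$ and $z\in\D$. Moving each output to a nearest point of $\T$ therefore at most doubles the norm of each error vector, and we do so.

On the direct sum over $\lambda$, consider the unit vector $\Psi=\bigoplus_\lambda E_\lambda^{1/2}\psi$. Let $B_{j,a}$ act on every summand, and let $Z_{j,a}$ multiply the summand $\lambda$ by $z_j^\lambda(a)$. Put $e_{j,a}=\norm{(B_{j,a}-Z_{j,a})\Psi}$. We have shown that
\begin{equation}\label{eq:errors}
\E_o\sum_j\E_a\bigl(d_{j,a}^2+e_{j,a}^2\bigr)=O(s\delta).
\end{equation}
Since $d_{j,a},e_{j,a}\le2$, the same bound holds when $a$ is replaced by $x_j$ for an independent clause $(x,b)\sim\mu$. We sample $\lambda$ with probability $\ip{\psi}{E_\lambda\psi}$.

\parhead{Checking the clauses.} Fix a clause $(x,b)$, and abbreviate $W_j=W_{j,x_j}$, and likewise $B_j,Z_j,d_j,e_j$. Since $\prod_jW_j=U(o)^*U(x)$,
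\[
\Bigl\lVert\Bigl(\prod_jW_j-b_ob\Bigr)\psi\Bigr\rVert\le\norm{U(x)\psi-b\psi}+\norm{U(o)\psi-b_o\psi}.
\]
Number the players outside $G_2$ as $1,\dots,p$. Their operators $W_j$ commute with $\cN_2$. We may thus replace the factor next to $\psi$ by its mirror, move that mirror to the left, and repeat. This gives
\[
\norm{W_1\cdots W_p\psi-B_p\cdots B_1\psi}\le d_1+\dots+d_p .
\]
Multiply on the left by $\prod_{j\in G_2}W_j=\prod_{j\in G_2}B_j$. Then $\prod_jW_j\psi$ is within $\sum_jd_j$ of $\widehat B\psi$, where $\widehat B\in\cN_2$ is the product of all the $B_j$ in a certain order.

Every $X\in\cN_2$ satisfies $\norm{X\Psi}=\norm{X\psi}$. The $Z_j$ are unitaries that commute with each other and with all the $B_j$, so $\norm{(\widehat B-\prod_jZ_j)\Psi}\le\sum_je_j$. Altogether,
\[
\Bigl(\E_\lambda\Bigl|\prod_jz_j^\lambda(x_j)-b_ob\Bigr|^2\Bigr)^{1/2}
\le\norm{U(x)\psi-b\psi}+\norm{U(o)\psi-b_o\psi}+\sum_j(d_j+e_j).
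\]
Square this and average over both clauses. By Cauchy--Schwarz and \eqref{eq:errors}, the result is $O(s^2\delta)$. Let $z$ be $z^\lambda$ with the function of one player multiplied by $b_o$. This proves the first item.

For the second item, the triangle inequality gives
\begin{align*}
\norm{U_j(a)\psi-U_j(a')\psi}&=\norm{W_{j,a}\psi-W_{j,a'}\psi}\\
&\le d_{j,a}+d_{j,a'}+e_{j,a}+e_{j,a'}+\bigl(\E_\lambda\abs{z_j(a)-z_j(a')}^2\bigr)^{1/2}.
\end{align*}
Square, average, and apply \eqref{eq:errors}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid} for $s\ge3$]
Let $s'=s-\lfloor s/3\rfloor$, and apply Lemma~\ref{lem:round} with $K=K_{s'}$ and $b=1$. The first item and Observation~\ref{obs:scalar}, applied to each outcome $z$, give $\E_z\E_{a,a'}\abs{z_j(a)-z_j(a')}^2=O(s^2\delta)$. The second item then gives $\mathsf v_j=O(s^2\delta)$.

We may therefore take $K_s=C_0s^2K_{s'}$ for an absolute constant $C_0\ge1$. This sequence is nondecreasing. Since $s'\le4s/5$, the recursion has depth $O(\log s)$, and $K_s=s^{O(\log s)}$.
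\end{proof}

\subsection{From scalars to signs}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
A strategy that wins with probability $1-\theta$ is a unitary assignment with defect $4\theta$. By Proposition~\ref{prop:rigid} and Lemma~\ref{lem:round}, there are fixed functions $z_j:[n]\to\T$ with
\[
\alpha:=\E_{(x,b)\sim\mu}\Bigl|\prod_jz_j(x_j)-b\Bigr|^2\le k^{O(\log k)}(\theta+\eta).
\]
The squares satisfy $\E_x\abs{\prod_jz_j(x_j)^2-1}^2\le4\alpha$. Observation~\ref{obs:scalar} gives $\abs{\E_az_j(a)^2}\ge1-2\alpha-\eta$.

Choose $\xi_j\in\T$ such that $\bar\xi_j^{\,2}\E_az_j(a)^2\ge0$. Let $y_j(a)\in\{\pm1\}$ be the sign of $\re(\bar\xi_jz_j(a))$. For $w\in\T$ we have $2-2\abs{\re w}\le1-\re(w^2)$, and so
\[
\E_a\abs{z_j(a)-\xi_jy_j(a)}^2\le2\alpha+\eta .
\]
The quantity being averaged is at most $2$, so the bound becomes $2\alpha+3\eta$ when $a$ is replaced by $x_j$. With $\xi=\prod_j\xi_j$, it follows that
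\[
\E_{(x,b)\sim\mu}\Bigl|\xi\prod_jy_j(x_j)-b\Bigr|^2\le2\alpha+2k^2(2\alpha+3\eta).
\]
Negating both $\xi_1$ and $y_1$ if necessary,, we may assume $\re\xi\ge0$. Every clause violated by $y$ then contributes $\abs{\xi+1}^2\ge2$. Hence $1-\omega(\cG)\le\alpha+k^2(2\alpha+3\eta)$. Let $\theta\to1-\omega^*(\cG)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $\Lambda=k^{O(\log k)}\ge1$ be the factor in Theorem~\ref{thm:rounding}, and set $\eta=1/(8\Lambda)$. Apply Lemma~\ref{lem:sample} to the $k+1$ coordinates of $[n]^k\times\{\pm1\}$. For a suitable $C_k=k^{O(\log k)}$, the clause distribution is $\eta$-quasirandom with probability $1-e^{-\Omega(n)}$.

On this event the questions are $\eta$-quasirandom. Taking the identity function on the sign coordinate also shows that every classical strategy has bias at most $\eta$, so $1-\omega\ge\frac14$. Theorem~\ref{thm:rounding} now gives $1-\omega^*\ge\frac1{4\Lambda}-\eta=\frac1{8\Lambda}$.
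\end{proof}

\section{Bounding the Bias Below the Spectral Threshold}\label{sec:strong}

In this section we prove Theorem~\ref{thm:strong}. Let $h=\lceil(k-g)/2\rceil$, and note that $h\ge3g/2$. Keeping $g$ fixed, round $t$ down to a multiple of $3$, which affects only the constant $C$. Put $\eta=t^{-1/2}$ and $K=t^{1/4}$.

Partition the players into a block $S$ of size $g$ and groups $G_1,\dots,G_t$ of size at least $g$. Write a clause as $(x,y,b)$, where $x\in[n]^S$ and $y\in[n]^{[k]\setminus S}$. For each $i$, fix a partition $[k]\setminus G_i=L_i\sqcup R_i$ with $S\subseteq L_i$ and $\abs{L_i},\abs{R_i}\le h$. Given a strategy, let $A(x)$ be the product of the observables of $S$, and let $U(y)$ be the product of the others. Define the self-adjoint operators
\[
H_x=n^g\E_{(x',y,b)\sim\mu}\bigl[\mathbf 1\{x'=x\}\,b\,U(y)\bigr],
\qquad\text{so that}\qquad\beta=\E_x\ip{\psi}{A(x)H_x\psi}.
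\]

\begin{lemma}\label{lem:events}
If $C$ is large enough, then with probability $1-o(1)$ the following hold for all strategies.
\begin{enumerate}
\item For every $i$, let $u$ and $w$ be vectors of norm at most $1$ that depend on the questions in $L_i$ and in $R_i$ respectively. Then the means of $\ip uw$ under $\mu$ and under uniform questions differ by at most $\eta$.
\item For all $z:[n]^S\to\D$, we have $\norm{\E_xz(x)H_x}_\infty\le\eta$.
\item For all $x$, we have $\norm{H_x}_\infty\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, apply Lemma~\ref{lem:sample} with parameter $\eta/2$ to $[n]^{L_i}\times[n]^{R_i}$, and then Fact~\ref{fact:groth}.

For the second, split $[k]\setminus S$ into sets $L,R$ of size at most $h$. Apply Lemma~\ref{lem:sample} with parameter $\eta/2$ to $[n]^S\times[n]^L\times[n]^R\times\{\pm1\}$. A matrix element of $\E_xz(x)H_x$ between unit vectors $\varphi',\varphi$ has the form $\E_\mu\,b\,z(x)\ip{U_L^*\varphi'}{U_R\varphi}$, where $U_L$ and $U_R$ are the products of the observables in $L$ and $R$. Fact~\ref{fact:groth} bounds it by $\eta$.

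For the third, $m/n^g\ge n^{g/2}$. By Chernoff's inequality and a union bound, every $x$ occurs in at most $2m/n^g$ clauses.
\end{proof}

Assume these events and fix a strategy. Let $\cA,\cN_1,\dots,\cN_t$ be the algebras of $S,G_1,\dots,G_t$, enlarged as in Observation~\ref{obs:enlarge}.

\subsection{Step 1: A weak mirror on every group}

The next lemma expresses $H_x\psi$ through a uniform $y$, with all dependence on $x$ carried by a single group.

\begin{lemma}\label{lem:weak}
For every $i\in[t]$, there are contractions $C^{(i)}_{x,y}\in\cN_i$ such that
\[
\E_x\bigl\lVert H_x\psi-K\E_yC^{(i)}_{x,y}U(y)\psi\bigr\rVert\le\sqrt\eta+1/K .
\]
\end{lemma}

\begin{proof}
The possible approximants form a convex set. By the Hahn--Banach theorem, the infimum of the left side over contractions equals
\begin{equation}\label{eq:dual}
\sup_f\Bigl(\re\E_x\ip{f_x}{H_x\psi}-K\E_{x,y}F(x,y)\Bigr),\qquad F(x,y)=\Fid_{\cN_i'}(f_x,U(y)\psi),
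\end{equation}
where $f$ ranges over families of vectors with $\norm{f_x}\le1$.

Fix $f$, and let $\sigma_x$ and $\rho$ be the densities of $f_x$ and $\psi$ on $\cN_i'$. Let $V$ and $W$ be the products of the observables in $L_i\setminus S$ and in $R_i$. The observables of $G_i$ do not affect densities on $\cN_i'$, so
\[
\Aff_{\cN_i'}(f_x,U(y)\psi)=\ip{V^*\sigma_x^{1/2}V}{W\rho^{1/2}W^*}_{L^2(\cN_i')} .
\]
This has the form required by the first item of Lemma~\ref{lem:events}. Writing $\phi=\E_{x,y}F(x,y)$ and using Fact~\ref{fact:fid} twice,
\[
\re\E_x\ip{f_x}{H_x\psi}\le\E_\mu F\le(\E_\mu\Aff)^{1/2}\le(\E_{x,y}\Aff+\eta)^{1/2}\le\sqrt\phi+\sqrt\eta .
\]
Since $\sqrt\phi-K\phi\le1/(4K)$, the quantity \eqref{eq:dual} is strictly less than $\sqrt\eta+1/K$.
\end{proof}

\subsection{Step 2: Measuring the average of the mirrors}

\begin{lemma}\label{lem:average}
For every $y$, there are a POVM $(E^y_\lambda)$ in $\cA'$ and functions $z^y_\lambda:[n]^S\to\D$, such that
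\[
\E_x\Bigl\lVert H_x\psi-K\E_y\sum_\lambda z^y_\lambda(x)E^y_\lambda U(y)\psi\Bigr\rVert=O(t^{-1/4}).
\]
\end{lemma}

\begin{proof}
Let $Z_{x,y}=\frac1t\sum_iC^{(i)}_{x,y}$. By convexity, the bound in Lemma~\ref{lem:weak} holds with $Z_{x,y}$ in place of $C^{(i)}_{x,y}$.

Fix $y$ and put $\varphi=U(y)\psi$. Split $[t]$ uniformly at random into three equal parts. Let $Z^1_x,Z^2_x,Z^3_x$ be the averages of $C^{(i)}_{x,y}$ over the three parts. These are contractions in three commuting subalgebras of $\cA'$. The mean of $t/3$ vectors of norm at most $1$, sampled without replacement, has variance at most $3/t$. So some partition satisfies
\[
\E_x\sum_{r=1}^3\norm{Z^r_x-Z_{x,y}}_\varphi^2\le18/t .
\]
Apply Lemma~\ref{lem:measure} with the vector $\varphi$, weights $n^{-g}$, and $\gamma=1/t$. It gives a POVM $(E_\lambda^y)$ that commutes with every $Z_x^2$, and outputs $z^y_\lambda(x)$. The map $(v_\lambda)\mapsto\sum_\lambda(E^y_\lambda)^{1/2}v_\lambda$ is a contraction, so
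\[
\E_x\Bigl\lVert Z^2_x\varphi-\sum_\lambda z^y_\lambda(x)E^y_\lambda\varphi\Bigr\rVert^2
\le\E_x\sum_\lambda\bigl\lVert(Z^2_x-z^y_\lambda(x))(E^y_\lambda)^{1/2}\varphi\bigr\rVert^2=O(1/t).
\]
Averaging over $y$, the total error is at most $\sqrt\eta+1/K+O(K/\sqrt t)=O(t^{-1/4})$.
\end{proof}

\subsection{Step 3: Making one block classical}

The measurements from Lemma~\ref{lem:average} need not commute with $H_x$. We transfer them to $\cA$, where they do.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $R=R_{\cA\leftarrow\cA'}$, taken with respect to $\psi$. Put $a_x=RH_x$, so that $\norm{a_x}_\infty\le2$. Since $\beta=\E_x\ip{A(x)}{a_x}_{\cA}$ and $\norm{A(x)}_{\cA}\le1$,
\[
\beta^2\le\E_x\norm{a_x}_{\cA}^2=\E_x\ip{\psi}{a_xH_x\psi}.
\]
By Lemma~\ref{lem:average},
\begin{equation}\label{eq:bias}
\beta^2\le O(t^{-1/4})+K\E_y\Bigl|\E_x\sum_\lambda z^y_\lambda(x)\ip{\psi}{a_xE^y_\lambda U(y)\psi}\Bigr| .
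\end{equation}

Fix $y$ and drop it from the notation. For $\zeta\in\{1,\mathrm i,-1,-\mathrm i\}$, let
\[
F_{\lambda,\zeta}=\tfrac14(U+\zeta)^*E_\lambda(U+\zeta)\in\cA' .
\]
These operators are positive. They satisfy $\sum_\lambda F_{\lambda,\zeta}\le1$ and $E_\lambda U=\sum_\zeta\zeta F_{\lambda,\zeta}$. By the symmetry of $\ip{\cdot}{\cdot}_{\cA}$,
\[
\ip{\psi}{a_xF_{\lambda,\zeta}\psi}=\ip{RH_x}{RF_{\lambda,\zeta}}_{\cA}=\ip{\psi}{(RF_{\lambda,\zeta})H_x\psi}.
\]
The expression inside the absolute value in \eqref{eq:bias} therefore equals
\[
\sum_{\lambda,\zeta}\zeta\,\bigl\langle\psi,\,(RF_{\lambda,\zeta})\bigl(\E_xz_\lambda(x)H_x\bigr)\psi\bigr\rangle .
\]
Each $RF_{\lambda,\zeta}$ is positive and commutes with $\E_xz_\lambda(x)H_x$, which has norm at most $\eta$ by Lemma~\ref{lem:events}. So the absolute value of this sum is at most
\[
\eta\sum_{\lambda,\zeta}\ip{\psi}{(RF_{\lambda,\zeta})\psi}=\eta\sum_{\lambda,\zeta}\ip{\psi}{F_{\lambda,\zeta}\psi}\le4\eta .
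\]
Hence $\beta^2\le O(t^{-1/4})+4K\eta=O(t^{-1/4})$ for every strategy, as required.
\end{proof}

\end{document}
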